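\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
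\newcommand{\cube}{\square_d}
\newcommand{\bmu}{\bar\mu}

\begin{document}
\title{Global optimality of the $d$-cube \\ for the first Neumann eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $d \ge 2$, we show that the cube is the unique maximizer of $\bmu(\Omega) = |\Omega|^{2/d}\mu_1(\Omega)$, with $\mu_1$ the first nonzero Neumann eigenvalue, among all convex polytopes combinatorially equivalent to a $d$-cube. For $d = 3$ it is the unique maximizer among all convex polyhedra with at most six faces. This settles a problem left open by Osting and Viator, who proved local maximality. The global statement was known only for $d = 2$, by a computer-assisted proof. Our results follow from an upper bound for $\bmu$ on an arbitrary convex polytope in terms of its numbers of chains of faces, and they come with a stability estimate whose exponent is optimal. The trial functions are averages of the nearest-point projections onto homothetic copies of the domain. Their Rayleigh quotient and the volume are both estimated through the martingale formed by the centroids along a random flag of faces. No numerical computation is needed.
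\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:Intro}

Let $\mu_1(\Omega)$ be the first nonzero eigenvalue of the Neumann Laplacian on a bounded Lipschitz domain $\Omega \subset \R^d$. By the theorems of Szeg\H{o}~\cite{Szego} and Weinberger~\cite{Weinberger}, the scale-invariant quantity
\[
\bmu(\Omega) \;:=\; |\Omega|^{2/d}\mu_1(\Omega)
\]
is largest when $\Omega$ is a ball. Following P\'olya and Szeg\H{o}~\cite{PS}, one expects a regular polytope to take the place of the ball when only polytopes of limited complexity are allowed to compete.

In the plane this is now well understood. The Neumann problem was solved for triangles by Laugesen and Siudeja~\cite{LS}, and for convex quadrilaterals by Endo and Osting~\cite{EO}. Earlier estimates for parallelograms are in L\'ena and Rohleder~\cite{LR}. A recent preprint of Luo and Xie~\cite{LX} treats $n$-gons for every $n$, and preprints of Wang~\cite{Wang} and Li~\cite{Li} do the same for the first Dirichlet eigenvalue. The proof in~\cite{EO} covers the space of quadrilaterals by boxes and uses interval arithmetic, while~\cite{LX} relies on conformal maps and certified computations.

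Much less is known for $d \ge 3$. For the Dirichlet eigenvalue, Faifman and Polterovich~\cite{FP} study the optimum among the linear images of a fixed convex body, and D\'iaz-Avalos and Laurain~\cite{DL} compute candidates for the optimal polyhedra. For the Neumann eigenvalue, Deng and Luo have determined the best lattice Voronoi cell in $\R^3$ (see~\cite[\S 1]{LX}). The work closest to ours is that of Osting and Viator~\cite{OV}. By a Hessian computation, they show that the unit cube $\cube$, for which $\bmu(\cube) = \pi^2$, is a strict \emph{local} maximizer of $\bmu$ among convex polytopes of its combinatorial type. They leave the global problem open for all $d \ge 3$, observing that the parameter space is too large for the covering method of~\cite{EO}.

We solve this problem in all dimensions, and for a larger class of polytopes. Throughout, convex bodies and polytopes in $\R^d$ are compact with nonempty interior, and $\mu_1$ refers to the interior. For a convex polytope $\Omega$ and $1 \le m \le d$, let $N_m(\Omega)$ be the number of chains of faces
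\[
F_m \subset F_{m+1} \subset \cdots \subset F_d = \Omega, \qquad \dim F_j = j .
\]
Thus $N_d = 1$, and $N_{d-1}$ counts the facets. Each $j$-face of a cube has $2j$ facets, so
\begin{equation}\label{e:N-cube}
N_m(\cube) \;=\; 2^{d-m}\,\frac{d!}{m!} .
\end{equation}
Define the class
\[
\calC_d \;:=\; \bigl\{ \Omega \subset \R^d \text{ a convex polytope} \,:\, N_m(\Omega) \le N_m(\cube) \text{ for } 1 \le m \le d \bigr\}.
\]

\begin{theorem}\label{t:Main}
Let $d \ge 2$. Every $\Omega \in \calC_d$ satisfies
\[
|\Omega|^{2/d}\mu_1(\Omega) \;\le\; \pi^2 ,
\]
with equality if and only if $\Omega$ is a cube. In particular, up to similarity, the cube is the unique maximizer of $\bmu$
\begin{enumerate}
\item[(a)] among all convex polytopes combinatorially equivalent to $\cube$, and more generally among those in which every $j$-face has at most $2j$ facets, for $2 \le j \le d$;
\item[(b)] among all simple convex polytopes with no more faces of any dimension than $\cube$;
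\item[(c)] for $d = 3$, among all convex polyhedra with at most six faces.
\end{enumerate}
\end{theorem}

\noindent Part (a) is the global form of~\cite[Theorem~1.1(c)]{OV}. For $d = 2$ it gives a proof of the theorem of~\cite{EO} that uses no computer. The inequality in Theorem~\ref{t:Main} is a special case of a bound for arbitrary convex polytopes.

\begin{theorem}\label{t:General}
For each $d \ge 2$ there are weights $\theta_1, \ldots, \theta_d > 0$ with sum $1$, defined in~\eqref{e:weights}, such that every convex polytope $\Omega \subset \R^d$ satisfies
\[
\bmu(\Omega) \;\le\; \pi^2 \prod_{m=1}^{d} \biggl( \frac{N_m(\Omega)}{N_m(\cube)} \biggr)^{2\theta_m/d}.
\]
\end{theorem}

The proof also shows how far $\bmu$ falls below $\pi^2$. For a cube $C$ of any size and position and $0 < r \le 1$, let $C^r$ be its image under the homothety of ratio $r$ about its center. Set
\[
\calA(\Omega) \;:=\; \inf\bigl\{ 1 - r \,:\, C^r \subset \Omega \subset C \text{ for some cube } C \bigr\} \;\in\; [0, 1).
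\]
By compactness, $\calA(\Omega) = 0$ only if $\Omega$ is a cube.

\begin{theorem}\label{t:Stability}
For each $d \ge 2$ there is $\kappa_d > 0$ such that
\[
\bmu(\Omega) \;\le\; \pi^2\bigl(1 - \kappa_d\, \calA(\Omega)^2\bigr) \qquad \text{for all } \Omega \in \calC_d .
\]
\end{theorem}

\noindent The exponent $2$ cannot be lowered (Remark~\ref{r:exponent}).

\subsection*{Proof strategy for Theorem~\ref{t:Main}}

On $[-1,1]^d$, the nearest-point projection onto $[-t,t]^d$ truncates each coordinate at $\pm t$. Averaging these projections against the density $\frac{\pi}{2}\sin\frac{\pi t}{2}$ on $[0,1]$ gives the map with components $\frac{2}{\pi}\sin\frac{\pi x_i}{2}$, and these are the first Neumann eigenfunctions. The same average can be formed on any convex body, where convexity bounds its energy from above and its norm from below. This gives an inequality that is sharp for the cube and involves no combinatorics.

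\begin{theorem}[Convex bodies]\label{t:Convex}
Every convex body in $\R^d$ has a translate $\Omega$ that contains the origin in its interior and satisfies
\begin{equation}\label{e:J}
\mu_1(\Omega)\, J(\Omega) \;\le\; \frac d2, \qquad
J(\Omega) \;:=\; \frac{1}{|\Omega|}\int_\Omega \Bigl[\, |\x|^2 - \pi\int_0^1 \dist(\x, t\Omega)^2 \sin(\pi t)\, dt \Bigr] d\x .
\end{equation}
\end{theorem}

To compare $J$ with the volume of a polytope, we choose a flag of faces $F_0 \subset \cdots \subset F_d$ at random, with probability proportional to the volume of its simplex in the barycentric subdivision. Let $q_j$ be the mean squared distance between the centers of $F_j$ and $F_{j-1}$. The steps from one center to the next are orthogonal on average, however distorted the polytope may be. As a result, both $J$ and the volume can be estimated through $q_1, \ldots, q_d$:
\[
J(\Omega) \;\ge\; \frac{2}{\pi^2}\sum_{j=1}^d c_j q_j, \qquad
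\log\frac{|\Omega|}{2^d} \;\le\; \log\frac{N_m(\Omega)}{N_m(\cube)} + \frac12\Bigl(\sum_{j=1}^d \gamma^{(m)}_j q_j - d\Bigr) \quad (1 \le m \le d).
\]
The vectors $c$ and $\gamma^{(m)}$ are explicit and do not depend on $\Omega$. The $m$th volume bound comes from summing solid angles around the centers of the $m$-faces. Finally, we show that $c$ is a convex combination of $\gamma^{(1)}, \ldots, \gamma^{(d)}$ in every dimension, which allows us to eliminate the $q_j$.

Several ingredients are classical. We center the trial functions by Weinberger's fixed-point argument~\cite{Weinberger}. Cutting a polytope into one simplex per flag and using angle sums is the method of Fejes T\'oth~\cite{FT} and Rogers~\cite{Rogers}, and a planar comparison by sectors appears in~\cite{LX}. Conway and Sloane~\cite{CS} compute second moments of polytopes by recursion over pyramids. Our positivity argument for the weights is in the spirit of Kaluza's sign criterion~\cite{Kaluza}. To our knowledge, the trial functions and the flag inequalities above are new.

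\begin{remark}[Scope]\label{r:scope}
For $d \le 3$, the class $\calC_d$ consists of all convex polytopes with at most $2d$ facets. In higher dimensions it does not: for example, the dual of the cyclic $4$-polytope with $8$ vertices is not in $\calC_4$. For such polytopes Theorem~\ref{t:General} applies, but it does not decide whether the cube is better. We also do not prove global versions of the local results of~\cite{OV} on the Dirichlet eigenvalue and on the harmonic mean of $\mu_1, \ldots, \mu_d$.
\end{remark}

\subsection*{Outline}
Section~\ref{s:Flags} introduces the random flag, and Section~\ref{s:Volume} uses it to bound the volume. In Section~\ref{s:Neumann} we prove Theorem~\ref{t:Convex} and bound $J$ from below. The weights $\theta_m$ are constructed in Section~\ref{s:Weights}. Theorems~\ref{t:Main}--\ref{t:Stability} are then proved in Section~\ref{s:Completion}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
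\section{Parameterization of a polytope by flags}\label{s:Flags}

In this section and the next, $\Omega \subset \R^d$ is any convex polytope with the origin in its interior. For a $j$-face $F$, we write $|F|$ for its $j$-dimensional volume, with $|F| = 1$ if $j = 0$, and $L(F)$ for the $j$-dimensional linear subspace parallel to $F$.

\subsection{The barycentric subdivision}\label{ss:subdivision}

The \emph{center} $\bb(F)$ of a proper face $F$ is its centroid with respect to volume on $F$. For the polytope itself we set $\bb(\Omega) := \bzero$, which need not be the centroid. Every center lies in the relative interior of its face.

A \emph{flag} is a chain of faces $\bF = (F_0 \subset \cdots \subset F_d)$ with $\dim F_j = j$. There are $2N_1(\Omega)$ flags. Given a flag and $1 \le j \le d$, let $\bnu_j \in L(F_j)$ be the outer unit normal of $F_j$ along its facet $F_{j-1}$, and put
\[
\bdelta_j \;:=\; \bb(F_{j-1}) - \bb(F_j) \;\in\; L(F_j), \qquad h_j \;:=\; \bdelta_j \cdot \bnu_j \;>\; 0 .
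\]
For each $m$, the vectors $\bnu_1, \ldots, \bnu_m$ form an orthonormal basis of $L(F_m)$. In this basis the matrix with columns $\bdelta_1, \ldots, \bdelta_m$ is triangular, with determinant $h_1 \cdots h_m$. The simplex with vertices $\bb(F_0), \ldots, \bb(F_m)$ is
\begin{equation}\label{e:simplex}
\bb(F_m) + \Bigl\{ \sum_{j=1}^m t_j \bdelta_j \,:\, 0 \le t_1 \le \cdots \le t_m \le 1 \Bigr\}.
\end{equation}
When $F_m$ is fixed and $F_0, \ldots, F_{m-1}$ vary, these simplices tile $F_m$.

\subsection{The random flag}\label{ss:random}

Taking $m = d$ in~\eqref{e:simplex}, we see that
\begin{equation}\label{e:prob}
p(\bF) \;:=\; \frac{h_1 \cdots h_d}{d!\,|\Omega|} \;=\; \prod_{j=1}^d \frac{h_j\,|F_{j-1}|}{j\,|F_j|}
\end{equation}
is a probability distribution on flags. From now on $\bF$ is a random flag with this distribution, and
\[
q_j \;:=\; \E\,|\bdelta_j|^2, \qquad 1 \le j \le d .
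\]
The $j$th factor in~\eqref{e:prob} is the fraction of $F_j$ occupied by the pyramid with base $F_{j-1}$ and apex $\bb(F_j)$. These fractions sum to $1$ over the facets of $F_j$. Hence the $j$th factor is the conditional probability of $F_{j-1}$ given $F_j, \ldots, F_d$.

\begin{lemma}[Orthogonality]\label{l:orth}
For all $a_1, \ldots, a_d \in \R$,
\[
\E\,\Bigl|\sum_{j=1}^d a_j \bdelta_j\Bigr|^2 \;=\; \sum_{j=1}^d a_j^2\, q_j .
\]
\end{lemma}

\begin{proof}
Let $1 \le i < d$. The pyramid with base $F_{i-1}$ and apex $\bb(F_i)$ has centroid $\bb(F_i) + \frac{i}{i+1}\bdelta_i$. These pyramids tile $F_i$, whose centroid is $\bb(F_i)$. Averaging their centroids according to volume gives
\[
\E\,[\,\bdelta_i \mid F_i, \ldots, F_d\,] \;=\; \bzero .
\]
For $j > i$ the vector $\bdelta_j$ is determined by $F_i, \ldots, F_d$. Therefore $\E[\bdelta_i \cdot \bdelta_j] = 0$ whenever $i < j \le d$.
\end{proof}

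Let $U_{1:m} \le \cdots \le U_{m:m}$ denote the increasing rearrangement of $m$ independent uniform random variables on $[0,1]$, taken independent of $\bF$. By~\eqref{e:simplex} and~\eqref{e:prob}, the point
\begin{equation}\label{e:X}
X \;:=\; \sum_{j=1}^d U_{j:d}\, \bdelta_j
\end{equation}
is uniformly distributed in $\Omega$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The volume}\label{s:Volume}

Let $Z_{1:m} \le \cdots \le Z_{m:m}$ be the increasing rearrangement of the absolute values of $m$ independent standard Gaussian variables, again independent of $\bF$. For $1 \le m \le d$, define $\gamma^{(m)} \in \R^d$ by
\begin{equation}\label{e:gamma}
\gamma^{(m)}_j \;:=\; \begin{cases} \E\, Z_{j:m}^2, & j \le m, \\ 1, & j > m. \end{cases}
\end{equation}
Rearranging does not change a sum of squares, so
\begin{equation}\label{e:gamma-sum}
\gamma^{(m)}_1 + \cdots + \gamma^{(m)}_i \;=\; i \qquad \text{for } m \le i \le d .
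\end{equation}
In particular, $\gamma^{(1)} = (1, \ldots, 1)$.

\subsection{Bounds from solid angles}

\begin{proposition}\label{p:volume}
For $1 \le m \le d$,
\begin{equation}\label{e:volume}
\log\frac{|\Omega|}{2^d} \;\le\; \log\frac{N_m(\Omega)}{N_m(\cube)} + \frac12\Bigl(\sum_{j=1}^d \gamma^{(m)}_j q_j - d\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $W := \{t \in \R^m : 0 \le t_1 \le \cdots \le t_m\}$. For a flag $\bF$, let $\omega(\bF)$ be the standard Gaussian measure, in the space $L(F_m)$, of the cone $\{\sum_{j \le m} t_j\bdelta_j : t \in W\}$. Since the simplices~\eqref{e:simplex} tile a neighborhood of $\bb(F_m)$ in $F_m$, these cones tile $L(F_m)$ when $F_m, \ldots, F_d$ are fixed. Hence $\sum_{\bF}\omega(\bF) = N_m(\Omega)$, and Jensen's inequality gives
\begin{equation}\label{e:Gibbs}
\E \log\frac{\omega(\bF)}{p(\bF)} \;\le\; \log \E\, \frac{\omega(\bF)}{p(\bF)} \;=\; \log N_m(\Omega).
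\end{equation}

We now bound the left side from below. The vector $Z := (Z_{1:m}, \ldots, Z_{m:m})$ has density $2^m m!\,(2\pi)^{-m/2}e^{-|t|^2/2}$ on $W$. Writing $\E_Z$ for expectation over $Z$ alone and changing variables, we get
\begin{align*}
\omega(\bF) \;&=\; \frac{h_1\cdots h_m}{(2\pi)^{m/2}} \int_W \exp\Bigl(-\frac12\Bigl|\sum_{j \le m} t_j \bdelta_j\Bigr|^2\Bigr)\, dt \\
&=\; \frac{h_1 \cdots h_m}{2^m\, m!}\; \E_Z \exp\Bigl(\frac12|Z|^2 - \frac12\Bigl|\sum_{j \le m} Z_{j:m}\bdelta_j\Bigr|^2\Bigr).
\end{align*}
By Jensen's inequality and $\E|Z|^2 = m$,
\[
\log\omega(\bF) \;\ge\; \log\frac{h_1\cdots h_m}{2^m\, m!} + \frac m2 - \frac12\,\E_Z\Bigl|\sum_{j \le m} Z_{j:m}\bdelta_j\Bigr|^2 .
\]
Subtract $\log p(\bF)$ and average over $\bF$, applying Lemma~\ref{l:orth} for each value of $Z$. This gives
\[
\E\log\frac{\omega(\bF)}{p(\bF)} \;\ge\; \log\frac{d!\,|\Omega|}{2^m\, m!} \;-\; \frac12\sum_{j \le m}\bigl(\gamma^{(m)}_j q_j - 1\bigr) \;-\; \sum_{j > m}\E\log h_j .
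\]
Here $d!/(2^m m!) = N_m(\cube)/2^d$ by~\eqref{e:N-cube}. Also $\log h_j \le \log|\bdelta_j| \le \frac12(|\bdelta_j|^2 - 1)$, so that $\E\log h_j \le \frac12(q_j - 1)$. Comparison with~\eqref{e:Gibbs} proves~\eqref{e:volume}.
\end{proof}

\subsection{A remainder term}

For the equality case and for stability, we keep track of what is lost when $m = 1$. Let $n := 2^d\, d!$ be the number of flags of the cube, and let $H := -\E\log p(\bF)$ be the entropy of the random flag. Define
\begin{equation}\label{e:deficit}
\calD \;:=\; (\log n - H) \;+\; \frac12\sum_{j=1}^d \E\,|\bdelta_j - \bnu_j|^2 .
\end{equation}
A polytope in $\calC_d$ has at most $n$ flags, so for such a polytope both terms are nonnegative.

\begin{lemma}\label{l:remainder}
We have
\begin{equation}\label{e:remainder}
\log\frac{|\Omega|}{2^d} \;\le\; -\calD + \frac12\Bigl(\sum_{j=1}^d \gamma^{(1)}_j q_j - d\Bigr).
\end{equation}
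\end{lemma}

\begin{proof}
By~\eqref{e:prob}, $\log(|\Omega|/2^d) = H - \log n + \sum_j \E\log h_j$. Since $h_j = \bdelta_j \cdot \bnu_j$,
\[
\log h_j \;\le\; h_j - 1 \;=\; \tfrac12\bigl(|\bdelta_j|^2 - 1\bigr) - \tfrac12|\bdelta_j - \bnu_j|^2 .
\]
Taking expectations and summing over $j$ gives~\eqref{e:remainder}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Laplace--Neumann eigenvalue}\label{s:Neumann}

For a nonempty compact convex set $K \subset \R^d$, let $\Pi_K(\x)$ be the point of $K$ nearest to $\x$. We use the following standard facts (see, e.g., \cite[Ch.~1]{Schneider}). The map $\Pi_K$ is $1$-Lipschitz, depends continuously on $K$ in the Hausdorff metric, and satisfies
\begin{equation}\label{e:variational}
\bigl(\x - \Pi_K(\x)\bigr)\cdot\bigl(\y - \Pi_K(\x)\bigr) \;\le\; 0 \qquad \text{for all } \y \in K .
\end{equation}
It is the gradient of the convex function $\x \mapsto \max_{\y \in K}\bigl(\x\cdot\y - \frac12|\y|^2\bigr)$. Consequently its Jacobian matrix is symmetric almost everywhere, with
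\begin{equation}\label{e:contraction}
0 \;\le\; D\Pi_K \;\le\; I .
\end{equation}

\subsection{The trial functions}

Let $w(t) := \frac{\pi}{2}\sin\frac{\pi t}{2}$. This is a probability density on $[0,1]$, and
\begin{equation}\label{e:w}
\int_t^1 w(s)\,ds = \cos\frac{\pi t}{2}, \qquad
\int_0^1 \min(s,t)\, w(s)\, ds = \frac{2}{\pi}\sin\frac{\pi t}{2}.
\end{equation}
For a convex body $\Omega$ and a point $\bo \in \Omega$, define the Lipschitz map
\[
G_{\bo} \colon \Omega \to \Omega, \qquad G_{\bo}(\x) \;:=\; \int_0^1 \Pi_{\bo + t(\Omega - \bo)}(\x)\, w(t)\, dt .
\]

\begin{lemma}[Centering]\label{l:center}
There is an interior point $\bo$ of $\Omega$ such that $\int_\Omega (G_{\bo} - \bo)\, d\x = \bzero$.
\end{lemma}

\begin{proof}
The map $\bo \mapsto |\Omega|^{-1}\int_\Omega G_{\bo}\,d\x$ is continuous from $\Omega$ to itself, so it has a fixed point $\bo$ by Brouwer's theorem. Suppose that $\bo \in \partial\Omega$, and let $\bn$ be the outer normal of a supporting hyperplane at $\bo$. Then $(\Pi_{\bo + t(\Omega - \bo)}(\x) - \bo)\cdot\bn \le 0$ for all $t$ and $\x$. The inequality is strict when $t > 0$ and $\x$ is interior to $\bo + t(\Omega - \bo)$. Integrating gives $\int_\Omega (G_{\bo} - \bo)\cdot\bn\,d\x < 0$, a contradiction.
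\end{proof}

Translate $\Omega$ so that $\bo = \bzero$, and abbreviate $\Pi_t := \Pi_{t\Omega}$ and $G := G_{\bzero}$. We write $|DG|^2$ for the sum of the squares of the entries of $DG$.

\begin{lemma}[Energy]\label{l:energy}
$\int_\Omega |DG|^2\, d\x \le \frac d2\,|\Omega|$.
\end{lemma}

\begin{proof}
Let $\bn$ be the outer unit normal at $\x \in \partial\Omega$. Since $\Pi_t(\x) \in t\Omega$ and $\Omega$ is convex, $\Pi_t(\x)\cdot\bn \le t\,\x\cdot\bn$. By the divergence theorem,
\[
\int_\Omega \tr D\Pi_t\, d\x \;=\; \int_{\partial\Omega}\Pi_t\cdot\bn\, dS \;\le\; t\int_{\partial\Omega}\x\cdot\bn\, dS \;=\; t\,d\,|\Omega| .
\]
By~\eqref{e:contraction}, $\tr(D\Pi_s\, D\Pi_t)$ is at most $\tr D\Pi_s$ and at most $\tr D\Pi_t$. As $DG = \int_0^1 D\Pi_t\, w(t)\,dt$ almost everywhere, it follows that
\begin{align*}
\int_\Omega |DG|^2\, d\x \;&=\; \int_0^1\!\!\int_0^1 \Bigl(\int_\Omega \tr(D\Pi_s\, D\Pi_t)\,d\x\Bigr) w(s)w(t)\,ds\,dt \\
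&\le\; d\,|\Omega| \int_0^1\!\!\int_0^1 \min(s,t)\, w(s)w(t)\,ds\,dt .
\end{align*}
By~\eqref{e:w}, the last double integral equals $\int_0^1 \sin^2\frac{\pi t}{2}\,dt = \frac12$.
\end{proof}

\begin{lemma}[Norm]\label{l:norm}
For every $\x \in \Omega$,
\[
|G(\x)|^2 \;\ge\; |\x|^2 - \pi\int_0^1 \dist(\x, t\Omega)^2\sin(\pi t)\,dt .
\]
\end{lemma}

\begin{proof}
Fix $\x$, and write $\y_t := \Pi_t(\x)$,
\[
f(t) \;:=\; |\x - \y_t|^2 = \dist(\x, t\Omega)^2, \qquad
\sigma(t) \;:=\; \max_{\y \in \Omega}\, (\x - \y_t)\cdot\y .
\]
The function $f$ is Lipschitz on $[0,1]$, with $f(0) = |\x|^2$ and $f(1) = 0$. By~\eqref{e:variational}, and because $\y_s \in s\Omega$,
\begin{equation}\label{e:sigma}
(\x - \y_t)\cdot\y_t \;=\; t\,\sigma(t), \qquad (\x - \y_t)\cdot\y_s \;\le\; s\,\sigma(t).
\end{equation}
For $t \in (0,1)$ we have $f(s) \le |\x - \frac st\, \y_t|^2$ for all $s \in [0,1]$, with equality at $s = t$. If $f$ is differentiable at $t$, the two sides therefore have the same derivative at $s = t$. By~\eqref{e:sigma}, this means that $f' = -2\sigma$ almost everywhere.

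Let $s \le t$. Using~\eqref{e:sigma} again,
\begin{align*}
\y_s\cdot\y_t \;&=\; |\x|^2 - |\x - \y_s|^2 - (\x - \y_s)\cdot\y_s - (\x - \y_t)\cdot\y_s \\
&\ge\; f(0) - f(s) - s\,\sigma(s) - s\,\sigma(t).
\end{align*}
Hence, for all $s, t \in [0,1]$,
\[
\y_s\cdot\y_t \;\ge\; 2\int_0^{\min(s,t)}\sigma(r)\,dr \;-\; \min(s,t)\,\bigl(\sigma(s) + \sigma(t)\bigr).
\]
Integrating against $w(s)w(t)$ and applying~\eqref{e:w}, we obtain
\[
|G(\x)|^2 \;\ge\; 2\int_0^1\sigma(t)\Bigl(\cos^2\frac{\pi t}{2} - \sin^2\frac{\pi t}{2}\Bigr)dt \;=\; -\int_0^1 f'(t)\cos(\pi t)\,dt .
\]
After an integration by parts, the right side becomes $f(0) - \pi\int_0^1 f(t)\sin(\pi t)\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Convex}]
By Lemma~\ref{l:center}, each component of $G$ has mean zero on $\Omega$. Applying the Rayleigh principle to each component and summing gives $\mu_1(\Omega)\int_\Omega|G|^2 \le \int_\Omega|DG|^2$. The right side is at most $\frac d2|\Omega|$ by Lemma~\ref{l:energy}, and $\int_\Omega|G|^2 \ge |\Omega|\,J(\Omega)$ by Lemma~\ref{l:norm}.
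\end{proof}

\subsection{The functional \texorpdfstring{$J$}{J} on a polytope}

Define $c \in \R^d$ by
\begin{equation}\label{e:c}
c_j \;:=\; \E\bigl[1 - \cos(\pi U_{j:d})\bigr] \;>\; 0, \qquad 1 \le j \le d .
\end{equation}
Then $\sum_j c_j = d\int_0^1(1 - \cos\pi u)\,du = d$.

\begin{proposition}\label{p:J}
Every convex polytope $\Omega$ with the origin in its interior satisfies
\[
J(\Omega) \;\ge\; \frac{2}{\pi^2}\sum_{j=1}^d c_j\, q_j .
\]
\end{proposition}

\begin{proof}
Let $X$ be the uniform random point~\eqref{e:X}, and write $U_j := U_{j:d}$. By~\eqref{e:simplex}, the point $\sum_j\min(U_j, t)\,\bdelta_j$ lies in $t\Omega$. Hence
\[
\dist(X, t\Omega)^2 \;\le\; \Bigl|\sum_{j=1}^d (U_j - t)_+\,\bdelta_j\Bigr|^2 .
\]
Since the $U_j$ are independent of the flag, Lemma~\ref{l:orth} applies both to this expression and to $|X|^2$. It gives
\[
J(\Omega) \;\ge\; \sum_{j=1}^d q_j\; \E\Bigl[\, U_j^2 - \pi\int_0^{U_j}(U_j - t)^2\sin(\pi t)\,dt \Bigr].
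\]
The claim follows from the identity $\pi\int_0^u (u-t)^2\sin(\pi t)\,dt = u^2 - \frac{2}{\pi^2}(1 - \cos\pi u)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The weights}\label{s:Weights}

It remains to relate the vector $c$ of~\eqref{e:c} to the vectors $\gamma^{(m)}$ of~\eqref{e:gamma}.

\begin{proposition}\label{p:weights}
There are unique numbers $\theta_1, \ldots, \theta_d$ such that
\begin{equation}\label{e:weights}
c \;=\; \sum_{m=1}^d \theta_m\,\gamma^{(m)} .
\end{equation}
They are strictly positive, and their sum is $1$.
\end{proposition}

The proof uses a monotonicity property of order statistics. For a finite sequence $a = (a_1, a_2, \ldots)$, put $a_0 := 0$ and $r_j(a) := (a_j - a_{j-1})/j$.

\begin{lemma}\label{l:spacings}
Let $\varphi \in C^1([0,1))$ be integrable, with $\varphi(0) = 0$ and $\varphi' > 0$ on $(0,1)$. Let $a_j := \E\,\varphi(U_{j:m})$ for $1 \le j \le m$. Then $r_1(a), \ldots, r_m(a)$ are positive. They are nondecreasing if $\varphi'(u)/u$ is nondecreasing on $(0,1)$, and strictly decreasing if $\varphi'(u)/u$ is strictly decreasing.
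\end{lemma}

\begin{proof}
Set $U_{0:m} := 0$. For $0 < u < 1$, the event $U_{j-1:m} \le u < U_{j:m}$ says that exactly $j - 1$ of the $m$ uniform variables lie in $[0,u]$. Therefore
\[
a_j - a_{j-1} \;=\; \binom{m}{j-1}\int_0^1\varphi'(u)\,u^{j-1}(1-u)^{m-j+1}\,du .
\]
Let $\rho_j$ be the probability density on $(0,1)$ proportional to $u^j(1-u)^{m-j+1}$. The normalizing integral is $j!\,(m-j+1)!/(m+2)!$, so
\[
r_j(a) \;=\; \frac{1}{(m+1)(m+2)}\int_0^1\frac{\varphi'(u)}{u}\,\rho_j(u)\,du \;>\; 0 .
\]
For $j < m$, the ratio $\rho_{j+1}/\rho_j$ is a positive multiple of $u/(1-u)$. Thus $\rho_{j+1} - \rho_j$, which has integral zero, is negative on some interval $(0,u_0)$ and positive on $(u_0,1)$. Both monotonicity statements follow, since $r_{j+1}(a) - r_j(a)$ is a positive multiple of
\[
\int_0^1\Bigl(\frac{\varphi'(u)}{u} - \frac{\varphi'(u_0)}{u_0}\Bigr)\bigl(\rho_{j+1}(u) - \rho_j(u)\bigr)\,du . \qedhere
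\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:weights}]
Define linear functionals $\beta_1, \ldots, \beta_d$ on $\R^d$ by $\beta_1(a) := r_1(a)$ and
\begin{equation}\label{e:beta}
\beta_i(a) \;:=\; \frac{\sum_{j=2}^i j(j-1)\,r_j(a)}{\sum_{j=2}^i j(j-1)} \;=\; \frac{3}{i^3 - i}\Bigl(i\,a_i - \sum_{j=1}^i a_j\Bigr), \qquad 2 \le i \le d .
\end{equation}
Then $\beta_2 = r_2$, and for $i \ge 2$ the functional $\beta_{i+1}$ is an average of $\beta_i$ and $r_{i+1}$ with positive weights. So if the sequence $r_1(a), \ldots, r_m(a)$ is positive, or nondecreasing, or strictly decreasing, then the sequence $\beta_1(a), \ldots, \beta_m(a)$ has the same property.

\smallskip\noindent\emph{The vector $c$.} For $\varphi(u) = 1 - \cos\pi u$, the function $\varphi'(u)/u = \pi\sin(\pi u)/u$ is strictly decreasing on $(0,1)$. Lemma~\ref{l:spacings} gives
\begin{equation}\label{e:beta-c}
\beta_1(c) \;>\; \beta_2(c) \;>\; \cdots \;>\; \beta_d(c) \;>\; 0 .
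\end{equation}

\smallskip\noindent\emph{The vectors $\gamma^{(m)}$.} Let $g$ be the inverse of the concave increasing function $s \mapsto \sqrt{2/\pi}\int_0^s e^{-z^2/2}\,dz$ on $[0,\infty)$. Then $Z_{j:m}$ has the same law as $g(U_{j:m})$. Hence $\gamma^{(m)}_j = \E\,\varphi(U_{j:m})$ for $j \le m$, with $\varphi = g^2$. Since $g$ is convex and increasing with $g(0) = 0$, the function $\varphi'(u)/u = 2g'(u)\,g(u)/u$ is nondecreasing. Write $B_{i,m} := \beta_i(\gamma^{(m)})$. Then
\begin{equation}\label{e:beta-gamma}
0 < B_{1,m} \le B_{2,m} \le \cdots \le B_{m,m}, \qquad\qquad B_{i,m} = 0 \quad \text{for } i > m .
\end{equation}
The inequalities come from Lemma~\ref{l:spacings}. The vanishing comes from~\eqref{e:gamma-sum} and the last expression in~\eqref{e:beta}.

\smallskip\noindent\emph{Positivity.} By~\eqref{e:beta-gamma}, the matrix $(B_{i,m})$ is triangular and invertible. Hence the $\gamma^{(m)}$ form a basis of $\R^d$, and~\eqref{e:weights} has a unique solution. The coordinates of $c$ and of each $\gamma^{(m)}$ sum to $d$, so $\sum_m\theta_m = 1$. Applying $\beta_i$ to~\eqref{e:weights} gives
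\[
\beta_i(c) \;=\; \sum_{m \ge i}\theta_m B_{i,m}, \qquad 1 \le i \le d .
\]
The case $i = d$ shows that $\theta_d > 0$. For $i < d$, subtracting consecutive equations yields
\[
\theta_i\,B_{i,i} \;=\; \bigl(\beta_i(c) - \beta_{i+1}(c)\bigr) + \sum_{m > i}\theta_m\,\bigl(B_{i+1,m} - B_{i,m}\bigr).
\]
By~\eqref{e:beta-c} and~\eqref{e:beta-gamma}, the right side is positive whenever $\theta_{i+1}, \ldots, \theta_d$ are positive. Downward induction on $i$ completes the proof.
\end{proof}

\begin{remark}[Dimension three]\label{r:three}
The values of the weights are not needed below, but they are easy to find for small $d$. For $d = 3$, elementary integration gives
\begin{gather*}
c = \Bigl(1 - \frac{6}{\pi^2},\ 1,\ 1 + \frac{6}{\pi^2}\Bigr), \qquad
\gamma^{(2)} = \Bigl(1 - \frac2\pi,\ 1 + \frac2\pi,\ 1\Bigr), \\
\gamma^{(3)} = \Bigl(1 - \frac{6 - 2\sqrt3}{\pi},\ 1 - \frac{4\sqrt3 - 6}{\pi},\ 1 + \frac{2\sqrt3}{\pi}\Bigr).
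\end{gather*}
Hence $\theta_3 = \frac{\sqrt3}{\pi}$, $\theta_2 = \frac{6 - 3\sqrt3}{\pi} \approx 0.256$, and $\theta_1 = 1 - \frac{6 - 2\sqrt3}{\pi} \approx 0.193$. For a convex polyhedron with $f$ faces and $e$ edges, Theorem~\ref{t:General} reads $\bmu \le \pi^2\,(f/6)^{2\theta_2/3}\,(e/12)^{2\theta_1/3}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{t:Main}--\ref{t:Stability}}\label{s:Completion}

Let $\Omega \subset \R^d$ be a convex polytope, translated as in Theorem~\ref{t:Convex}. Both $\bmu$ and the product $\mu_1 J$ are unchanged by dilations about the origin, so we may assume that
\begin{equation}\label{e:normalization}
\sum_{j=1}^d c_j\,q_j \;=\; d .
\end{equation}
Theorem~\ref{t:Convex} and Proposition~\ref{p:J} then give $\mu_1(\Omega) \le \pi^2/4$, that is,
\begin{equation}\label{e:mu-bound}
\bmu(\Omega) \;\le\; \pi^2\Bigl(\frac{|\Omega|}{2^d}\Bigr)^{2/d}.
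\end{equation}

\subsection*{Proof of Theorem~\ref{t:General}}

\begin{proof}
Multiply~\eqref{e:volume} by $\theta_m > 0$ and sum over $m$. By Proposition~\ref{p:weights} and~\eqref{e:normalization},
\begin{equation}\label{e:cancel}
\sum_{m=1}^d\theta_m\Bigl(\sum_{j=1}^d\gamma^{(m)}_jq_j - d\Bigr) \;=\; \sum_{j=1}^d c_jq_j - d \;=\; 0 .
\end{equation}
Therefore
\[
\log\frac{|\Omega|}{2^d} \;\le\; \sum_{m=1}^d\theta_m\log\frac{N_m(\Omega)}{N_m(\cube)} ,
\]
and the theorem follows from~\eqref{e:mu-bound}.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:Stability}}

We first show that the remainder~\eqref{e:deficit} controls the shape of $\Omega$.

\begin{lemma}\label{l:rigidity}
There is a constant $K_d > 0$ such that $\calA(\Omega)^2 \le K_d\,\calD$ for every $\Omega \in \calC_d$ with the origin in its interior.
\end{lemma}

\begin{proof}
Recall that $\Omega$ has at most $n = 2^d d!$ flags. Since $\calA < 1$, we may assume that $\calD \le 1/(2n^2)$.

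\smallskip\noindent\emph{A single flag.} Extend $p$ by zeros to a probability vector of length $n$. Its relative entropy with respect to the uniform vector is $\log n - H$, so Pinsker's inequality gives
\[
\bigl|p(\bF) - \tfrac1n\bigr|^2 \;\le\; \tfrac12(\log n - H) \;\le\; \tfrac12\calD \;\le\; \tfrac{1}{4n^2}.
\]
Thus every flag has probability at least $\frac{1}{2n}$. By~\eqref{e:deficit},
\begin{equation}\label{e:close}
|\bdelta_j - \bnu_j| \;\le\; \varepsilon := 2\sqrt{n\calD} \qquad \text{for every flag and every } j .
\end{equation}

\smallskip\noindent\emph{Adjacent flags.} Let $\bF$ and $\bF'$ differ only in their $k$-face, and mark the data of $\bF'$ by primes. If $k = 0$, then $\bnu_1' = -\bnu_1$ and the other normals agree. If $1 \le k \le d-1$, then $\bnu_j' = \bnu_j$ for $j \notin \{k, k+1\}$. The pairs $\{\bnu_k, \bnu_{k+1}\}$ and $\{\bnu_k', \bnu_{k+1}'\}$ are then orthonormal bases of the same plane. Moreover,
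\[
\bdelta_k + \bdelta_{k+1} \;=\; \bb(F_{k-1}) - \bb(F_{k+1}) \;=\; \bdelta_k' + \bdelta_{k+1}' ,
\]
so by~\eqref{e:close} the sums $\bnu_k + \bnu_{k+1}$ and $\bnu_k' + \bnu_{k+1}'$ differ by at most $4\varepsilon$. An unordered orthonormal basis of a plane is recovered from its sum by rotating through $\pm\frac\pi4$ and dividing by $\sqrt2$. Hence the two pairs agree, up to order, to within $3\varepsilon$.

\smallskip\noindent\emph{All flags.} Any two flags are joined by a sequence of such steps. This follows by induction on the dimension, because the facets of a polytope are connected through its $(d-2)$-faces. At most $n$ steps are needed. Choose orthonormal coordinates in which the normals of one flag form the standard basis. Then, for every flag, the normals $\bnu_1, \ldots, \bnu_d$ are each within $3n\varepsilon$ of the corresponding vectors of a signed permutation of the standard basis.

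Put $\eta := d(3n+1)\varepsilon$. Every vertex of $\Omega$ equals $\bdelta_1 + \cdots + \bdelta_d$ for some flag, and so lies within $\eta$ of a point of $\{-1,1\}^d$. On the other hand, $\Omega$ is the intersection of the half-spaces $\{\x\cdot\bnu_d \le h_d\}$ over all flags. Here $h_d \ge 1 - \eta$, and the $\ell^1$-norm of $\bnu_d$ is at most $1 + \eta$. If $\eta < 1$, we conclude that
\[
\frac{1-\eta}{1+\eta}\,[-1,1]^d \;\subset\; \Omega \;\subset\; (1+\eta)\,[-1,1]^d ,
\]
and so $\calA(\Omega) \le 1 - (1-\eta)(1+\eta)^{-2} \le 3\eta$. If $\eta \ge 1$, the bound $\calA(\Omega) \le 3\eta$ is trivial. Since $\eta^2 = 4nd^2(3n+1)^2\,\calD$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Stability}]
Let $\Omega \in \calC_d$ be normalized as in~\eqref{e:normalization}. Add $\theta_1$ times~\eqref{e:remainder} to the sum over $m \ge 2$ of $\theta_m$ times~\eqref{e:volume}. Since $N_m(\Omega) \le N_m(\cube)$, the identity~\eqref{e:cancel} gives $\log(|\Omega|/2^d) \le -\theta_1\calD$. By~\eqref{e:mu-bound} and Lemma~\ref{l:rigidity},
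\[
\bmu(\Omega) \;\le\; \pi^2e^{-2\theta_1\calD/d} \;\le\; \pi^2e^{-a\,\calA(\Omega)^2}, \qquad a := \frac{2\theta_1}{d\,K_d} > 0 .
\]
By convexity, $e^{-as} \le 1 - (1 - e^{-a})s$ for $s \in [0,1]$. So the theorem holds with $\kappa_d = 1 - e^{-a}$.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:Main}}

\begin{proof}
Cubes satisfy $\bmu = \pi^2$. Every other $\Omega \in \calC_d$ has $\calA(\Omega) > 0$, and hence $\bmu(\Omega) < \pi^2$ by Theorem~\ref{t:Stability}. It remains to check that the three listed classes lie in $\calC_d$.

\emph{Part (a).} If every $j$-face has at most $2j$ facets, then choosing a chain from the top down shows that $N_m(\Omega) \le \prod_{j=m+1}^d 2j = N_m(\cube)$.

\emph{Part (b).} In a simple polytope, the faces containing a given $m$-face form a Boolean lattice of rank $d - m$. So $N_m$ equals $(d-m)!$ times the number of $m$-faces, both for $\Omega$ and for $\cube$.

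\emph{Part (c).} Let $\Omega \subset \R^3$ have $f \le 6$ faces and $e$ edges. At least three edges meet at each vertex, so Euler's formula gives $e \le 3f - 6 \le 12$. Hence $N_2(\Omega) = f \le 6 = N_2(\square_3)$ and $N_1(\Omega) = 2e \le 24 = N_1(\square_3)$.
\end{proof}

\begin{remark}[Optimality of the exponent]\label{r:exponent}
For small $|t|$, consider the frustum
\[
\Omega_t \;:=\; \bigl\{\x \in \R^d \,:\, |x_d| \le \tfrac12,\ \ |x_i| \le \tfrac12 + 2t\,x_d \text{ for } i < d\bigr\} \;\in\; \calC_d .
\]
This is the $T$-deformation of~\cite{OV}. Along it the volume and the eigenvalues $\mu_1, \ldots, \mu_d$ are constant to first order~\cite[\S\S 3, 5]{OV}, so $\bmu(\Omega_t) = \pi^2 + O(t^2)$. The odd part of the support function of $\Omega_t$ vanishes at $\mathbf e_1$ and at $\mathbf e_d$, and equals $t$ at $\mathbf e_1 + \mathbf e_d$. For a cube this odd part is linear. Hence the Hausdorff distance from $\Omega_t$ to every cube, and with it $\calA(\Omega_t)$, is at least a constant multiple of $|t|$. Theorem~\ref{t:Stability} therefore fails with any exponent smaller than $2$.
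\end{remark}

\end{document}
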